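\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Colouring chains and the Szab\'o--Tardos problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v_1,\dots,v_N$ be a sequence in $\rr^d$. The \emph{pattern} of a pair $a<b$ is the set of coordinates in which $v_a$ is smaller than $v_b$. Let $m(N,d)$ be the length of the longest subsequence omitting some pattern which can be found in every such sequence. The Erd\H{o}s--Szekeres theorem gives $m(N,d)\geq N^{1/2}$, and Szab\'o and Tardos asked for the true rate of growth. We prove that $m(N,d)\geq N^{1-1/\sqrt{d+1}}$ and that $m(N,3)\geq N^{1/2+3/8192}$. Thus the exponent exceeds $1/2$ for every $d\geq 3$, and tends to $1$ as $d\to\infty$.
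\end{abstract}
\maketitle

\section{Introduction}
\noindent
Let $v_1,\dots,v_N$ be a sequence of vectors in $\rr^d$. For $a<b$, the \emph{pattern} of the pair $(a,b)$ is the set of those $k\in\{1,\dots,d\}$ for which the $k$-th coordinate of $v_a$ is strictly smaller than that of $v_b$. A subsequence is \emph{free} if at least one of the $2^d$ possible patterns occurs for none of its pairs. Let $m(N,d)$ be the largest integer such that every sequence of $N$ vectors in $\rr^d$ has a free subsequence of that length.

\medskip
\noindent
When $d=1$ the free subsequences are the monotone ones, and the theorem of Erd\H{o}s and Szekeres \cite{ES} says that $m(N,1)=\lceil N^{1/2}\rceil$. By ignoring all coordinates but one we get $m(N,d)\geq N^{1/2}$ for every $d$. This note is concerned with two questions: can the exponent $1/2$ be beaten in any dimension, and does the correct exponent approach $1$ as the dimension grows? The answer to both is yes.

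\begin{thm}\label{thmmain}
For all positive integers $N$ and $d$,
$$m(N,d)\geq N^{1-\frac{1}{\sqrt{d+1}}}.$$
Moreover $m(N,3)\geq N^{\frac12+\frac{3}{8192}}$. In particular, for each $d\geq3$ there is an $\varepsilon_d>0$ such that $m(N,d)\geq N^{1/2+\varepsilon_d}$ for all $N$.
\end{thm}

\begin{remark}\label{remgrid}
The exponent can be no larger than $1-1/(d+1)$. Perturb the grid $\{1,\dots,K\}^{d+1}$ slightly so that no two points share a coordinate, list the points in order of their first coordinate, and then delete that coordinate. Each pattern corresponds to a diagonal direction $(1,\pm1,\dots,\pm1)$. The grid is covered by at most $(d+1)K^d$ lines in this direction, and a subsequence omitting the pattern uses at most one point from each. Hence $m(K^{d+1},d)\leq(d+1)K^d$.
\end{remark}

\begin{remark}
We do not determine the exponent in any fixed dimension, and we obtain nothing new when $d=2$. Remark~\ref{remtwo} explains why the argument stops there.
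\end{remark}

\begin{remark}\label{remfew}
For the first assertion of the theorem, the omitted pattern can be taken from a list of fewer than $2(d+1)$ patterns which is fixed before the sequence is known. See Section~\ref{deduce}.
\end{remark}

\bigskip
\noindent
The problem of estimating $m(N,d)$ is due to Szab\'o and Tardos \cite{ST}. They constructed sequences with no long free subsequence, showing in particular that $m(N,2)=O(N^{5/8})$, which is better than the grid. Lower bounds have been harder to come by. A recent preprint \cite{ST2} on the case $d=2$ gains less than a power of $N$ over the square-root bound, and leaves a polynomial improvement as an open problem. To our knowledge no lower bound with an exponent greater than $1/2$ was previously known for any $d$.

\medskip
\noindent
More is known if one asks only that \emph{consecutive} terms of the subsequence avoid a pattern. This is an instance of Loh's problem \cite{Loh} on colour-avoiding paths in tournaments, whose connection with the Szab\'o--Tardos problem was observed by Tidor, Wang and Yang \cite{TWY}. For paths, Gowers and Long \cite{GL} beat the exponent $1/2$, and Fox, Sudakov and Wigderson \cite{FSW} showed that the exponent tends to $1$ with the number of colours. (For transitive tournaments this also follows from an inequality of Sawin and Tao, as explained in \cite{FSW}.) These results place no restriction on non-consecutive pairs, and so they do not bound $m(N,d)$ from below.

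\medskip
\noindent
Our approach is to treat the question as one about multijoints. Place the points $(a,v_a)$ in $\rr^{d+1}$. Each pattern defines a partial order on them. If there is no long free subsequence, then Dilworth's theorem covers the points by a small number of chains of each order. Thinking of chains as monotone curves, we have several small families of curves, and every point lies on a curve from each family.

\medskip
\noindent
For families of straight lines, Carbery and Valdimarsson \cite{CV} showed how to share out such points among the families so that no line receives too many. They insert the points one by one, and explore a tree of the points which obstruct an insertion. Either some recolouring makes progress, or the tree is a configuration all of whose lines are heavily occupied. Such a configuration must be large by a lemma of Quilodr\'an \cite{Q}. We follow this scheme for our colouring result, Theorem~\ref{thmcolour}. The recolouring is easier for us, since chains from one family are disjoint and an ordinary augmenting path suffices. On the other hand Quilodr\'an's lemma rests on the polynomial method, which says nothing about arbitrary monotone curves. The new part of this note is an entropy inequality, Lemmas~\ref{lementropy} and~\ref{lemcut} below, which substitutes for it and also leads directly to Theorem~\ref{thmmain}. It may be viewed as a nonlinear form of Forster's theorem on sign-rank \cite{F}; see Remark~\ref{remforster}.

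\medskip
\noindent
Lastly, let us see why the number of partial orders cannot by itself account for the theorem. Divide the directions in the plane into $q$ sectors, each of which defines a partial order on a square grid of $N$ points. Every sector contains a rational direction, so every antichain has $O_q(N^{1/2})$ points, however large $q$ may be. What we shall exploit is that the signs in a random pattern are uncorrelated.

\section{Proof of Theorem~\ref{thmmain}}
\noindent
We work in $\rr^n$, where eventually $n=d+1$. A finite set $P\subset\rr^n$ is \emph{generic} if no two of its points agree in any coordinate. For $\sigma\in\{-1,1\}^n$ write $p<_\sigma q$ if $\sigma_i(q_i-p_i)>0$ for all $i$. This is a strict partial order, and we refer to its chains and antichains as \emph{$\sigma$-chains} and \emph{$\sigma$-antichains}.

\medskip
\noindent
Fix a non-empty set $\Sigma\subseteq\{-1,1\}^n$, whose members will be our colours. Throughout, a tilde denotes an independent copy of a random variable. For a bounded random vector $V$ in $\rr^n$ put
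$$G(V)=\frac{1}{|\Sigma|}\sum_{\sigma\in\Sigma}\E\,|\sigma\cdot(V-\tilde V)|.$$
Call $V$ \emph{standard} if each of its coordinates is uniformly distributed on $[-1,1]$. The coordinates may depend on one another in any way. We define
$$\rho=\rho(\Sigma)=\frac{3}{2n}\,\sup\{G(V)\,:\,V\text{ standard}\}.$$
Theorem~\ref{thmmain} will come from the following colouring theorem and an estimate for $\rho$.

\begin{thm}\label{thmcolour}
Let $P\subset\rr^n$ be a non-empty generic set, and for each $\sigma\in\Sigma$ let $\mathcal{C}_\sigma$ be a partition of $P$ into $\sigma$-chains. Then there is a colouring $\kappa:P\to\Sigma$ such that for all $\sigma\in\Sigma$ and $C\in\mathcal{C}_\sigma$,
$$|\{p\in C\,:\,\kappa(p)=\sigma\}|\leq|P|^{\rho}.$$
\end{thm}

\begin{lem}\label{lemrho}
Let $A$ be the $|\Sigma|\times n$ matrix whose rows are the members of $\Sigma$, and let $\|A\|$ be its operator norm between Euclidean spaces. Then
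$$\rho(\Sigma)\leq\frac{\|A\|}{\sqrt{n|\Sigma|}}.$$
If $\Sigma=\{-1,1\}^4$ then $\rho(\Sigma)\leq\frac12-\frac{3}{8192}$.
\end{lem}

\subsection{From colourings to free subsequences}\label{deduce}
Let $P$ be generic, and let $w$ be the largest size of a $\sigma$-antichain in $P$ as $\sigma$ ranges over $\Sigma$. By Dilworth's theorem \cite{D}, a finite partially ordered set whose antichains have size at most $w$ can be partitioned into at most $w$ chains. Choose each $\mathcal{C}_\sigma$ in this way. Theorem~\ref{thmcolour} then gives a colouring in which every colour is used at most $w|P|^\rho$ times, so
\begin{equation}\label{eqcount}
|P|\leq|\Sigma|\,w\,|P|^\rho.
\end{equation}

\medskip
\noindent
To remove the factor $|\Sigma|$, consider the set $P_k$ of points $p^{(1)}+\delta p^{(2)}+\dots+\delta^{k-1}p^{(k)}$ with all $p^{(l)}\in P$. For sufficiently small $\delta>0$ this is a generic set of $|P|^k$ points, and any two of them compare in every coordinate as their first differing entries do. In a $\sigma$-antichain of $P_k$, the possible $l$-th entries following any given $l-1$ entries therefore form a $\sigma$-antichain of $P$. So such an antichain has at most $w^k$ points. Applying \eqref{eqcount} to $P_k$, taking $k$-th roots and letting $k\to\infty$, we obtain
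\begin{equation}\label{eqwidth}
w\geq|P|^{1-\rho}.
\end{equation}

\medskip
\noindent
Now let $v_1,\dots,v_N\in\rr^d$. Subtract $\delta a$ from every coordinate of $v_a$, with $\delta>0$ small. This turns ties into strict decreases and changes no pattern, and it makes $P=\{(a,v_a):1\leq a\leq N\}$ a generic subset of $\rr^{n}$, where $n=d+1$. The orders $<_\sigma$ and $<_{-\sigma}$ have the same antichains. When $\sigma_1=1$, these are exactly the subsequences omitting the pattern $\{k:\sigma_{k+1}=1\}$.

\medskip
\noindent
Take $\Sigma=\{-1,1\}^n$. The columns of $A$ are orthogonal, so $\|A\|=|\Sigma|^{1/2}$, and Lemma~\ref{lemrho} gives $\rho\leq n^{-1/2}$, with the stated improvement when $n=4$. Thus \eqref{eqwidth} yields Theorem~\ref{thmmain}. For Remark~\ref{remfew}, let $A$ consist instead of $n$ columns of a Hadamard matrix whose order is the power of two in $[n,2n)$.

\medskip
\noindent
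It remains to prove Theorem~\ref{thmcolour} and Lemma~\ref{lemrho}.

\subsection{The tree of obstructions}
Let $P$ and $\mathcal{C}_\sigma$ be as in Theorem~\ref{thmcolour}, write $C_\sigma(p)$ for the member of $\mathcal{C}_\sigma$ containing $p$, and set $m=\lfloor|P|^\rho\rfloor$. Given a colouring of part of $P$, the \emph{load} of a chain $C\in\mathcal{C}_\sigma$ is its number of points of colour $\sigma$. (A set which belongs to several of the partitions has a separate load for each.) The colouring is \emph{admissible} if every load is at most $m$. The empty colouring is admissible, so Theorem~\ref{thmcolour} follows by repeated use of the next claim.

\begin{claim}\label{claim1}
If $P'\subset P$ has an admissible colouring and $x_0\in P\setminus P'$, then $P'\cup\{x_0\}$ has an admissible colouring.
\end{claim}

\noindent
Let $\kappa$ be an admissible colouring of $P'$. We grow a rooted tree, beginning with the uncoloured root $x_0$. At each step we take a vertex $y$ which has not yet been examined, and look at the chains $C_\sigma(y)$ for all colours $\sigma$ other than that of $y$. For the root we look at all $\sigma\in\Sigma$.

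\medskip
\noindent
If one of these chains has load less than $m$, we stop and call the tree \emph{open at $y$}. If not, then for each such $\sigma$ the chain $C_\sigma(y)$ has exactly $m$ points of colour $\sigma$, and we attach as children of $y$ those among them which are not yet in the tree. If we run out of unexamined vertices without stopping, we call the tree \emph{closed}.

\medskip
\noindent
By construction, a vertex of colour $\sigma$ lies on the same member of $\mathcal{C}_\sigma$ as its parent, and its parent does not have colour $\sigma$.

\subsection{A dichotomy}
Since $P$ is finite, the tree ends up either open or closed.

\begin{claim}\label{claim2}
\mbox{}
\begin{enumerate}
\item[(a)] If the tree is open at some vertex, then $P'\cup\{x_0\}$ has an admissible colouring.
\item[(b)] If the tree is closed, then its vertex set $J$ satisfies $|J|^\rho\geq m+1$.
\end{enumerate}
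\end{claim}

\noindent
We have $|J|^\rho\leq|P|^\rho<m+1$, so part (b) shows that the tree cannot be closed. Part (a) then gives Claim~\ref{claim1}.

\subsection{Establishing Claim~\ref{claim2}(a)}
Suppose that the tree is open at $y$, and let $x_0=y_0,y_1,\dots,y_k=y$ be the path from the root to $y$. Put $\tau_l=\kappa(y_l)$ for $1\leq l\leq k$, and let $\tau_{k+1}$ be a colour for which $C_{\tau_{k+1}}(y)$ has load less than $m$. Give $y_l$ the colour $\tau_{l+1}$ for each $0\leq l\leq k$, and leave all other colours alone.

\medskip
\noindent
For $1\leq l\leq k$ the points $y_{l-1}$ and $y_l$ lie on the same member of $\mathcal{C}_{\tau_l}$. The first acquires the colour $\tau_l$ and the second loses it, so these two changes cancel. The only net change in the loads is that the load of $C_{\tau_{k+1}}(y)$ rises by one. The new colouring is therefore admissible.

\subsection{Establishing Claim~\ref{claim2}(b)}
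For a probability measure $\mu$ on $P$, define
$$H(\mu)=-\sum_{p\in P}\mu(p)\log\mu(p)\qquad\text{and}\qquad H_\sigma(\mu)=H(\mu)+\sum_{C\in\mathcal{C}_\sigma}\mu(C)\log\mu(C),$$
where $0\log0=0$. If $X$ has law $\mu$, these are the entropy of $X$ and its conditional entropy given $C_\sigma(X)$. The following lemma takes over the role played in \cite{CV} by Quilodr\'an's lemma.

\begin{lem}\label{lementropy}
For every probability measure $\mu$ on $P$,
$$\frac{1}{|\Sigma|}\sum_{\sigma\in\Sigma}H_\sigma(\mu)\leq\rho\,H(\mu).$$
\end{lem}

\noindent
Assume this for the moment, and suppose that the tree is closed. Let $C\in\mathcal{C}_\sigma$ meet $J$. Then $C$ contains a vertex $y$ which does not have colour $\sigma$, because together with any vertex of colour $\sigma$ it contains the parent of that vertex. When $y$ was examined, $C$ was found to have $m$ points of colour $\sigma$, and all of them belong to $J$. Counting $y$ as well, we have $|C\cap J|\geq m+1$. If $\mu$ is the uniform measure on $J$, it follows that for every $\sigma$
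$$H_\sigma(\mu)=\sum_{C\in\mathcal{C}_\sigma}\frac{|C\cap J|}{|J|}\log|C\cap J|\geq\log(m+1).$$
Since $H(\mu)=\log|J|$, Lemma~\ref{lementropy} gives Claim~\ref{claim2}(b).

\medskip
\noindent
We shall deduce Lemma~\ref{lementropy} from the existence of a set which the chains seldom cross.

\begin{lem}\label{lemcut}
Let $X$ be a random point of $P$ whose law $\mu$ is not a point mass. Then there is a set $B\subset P$ with $0<\mu(B)<1$ such that
$$\frac{1}{|\Sigma|}\sum_{\sigma\in\Sigma}\E\Var\big(\mathbf{1}_B(X)\mid C_\sigma(X)\big)\leq\rho\,\Var\big(\mathbf{1}_B(X)\big).$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lementropy}]
We take the second variation at an extremiser, a familiar device in information theory (see for example \cite{GA}). Fix $\theta>\rho$. The function
$$\Psi(\mu)=\frac{1}{|\Sigma|}\sum_{\sigma\in\Sigma}H_\sigma(\mu)-\theta H(\mu)$$
is continuous on the simplex of probability measures on $P$, and so it attains its maximum at some $\mu$. Suppose that $\mu$ is not a point mass. Take $B$ from Lemma~\ref{lemcut}, and put $f=\mathbf{1}_B-\mu(B)$. For $|t|<1$, the measure $\mu_t=(1+tf)\mu$ is a probability measure with the same support as $\mu$.

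\medskip
\noindent
When $a>0$, the second derivative of $(a+tb)\log(a+tb)$ at $t=0$ is $b^2/a$. Hence, at $t=0$,
\begin{align*}
\frac{d^2}{dt^2}H(\mu_t)&=-\E f(X)^2=-\Var\big(\mathbf{1}_B(X)\big),\\
\frac{d^2}{dt^2}H_\sigma(\mu_t)&=-\E f(X)^2+\E\Big[\E\big(f(X)\mid C_\sigma(X)\big)^2\Big]=-\E\Var\big(\mathbf{1}_B(X)\mid C_\sigma(X)\big).
\end{align*}
By the choice of $B$, the second derivative of $\Psi(\mu_t)$ at $t=0$ is at least $(\theta-\rho)\Var(\mathbf{1}_B(X))>0$. This is impossible at a maximum.

\medskip
\noindent
So the maximum is attained at a point mass, where $\Psi$ vanishes. Thus $\Psi\leq0$ everywhere, and we let $\theta$ decrease to $\rho$.
\end{proof}

\subsection{Establishing Lemma~\ref{lemcut}}
We begin with an elementary observation. Suppose that the bounded real random variables $Y$ and $Y'$ are independent and identically distributed conditionally on $Z$. Since $|y-y'|=\int(\mathbf{1}_{y\leq t}-\mathbf{1}_{y'\leq t})^2\,dt$, and conditioning does not increase variance on average,
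\begin{equation}\label{eqgini}
\E|Y-Y'|=2\int_\rr\E\Var(\mathbf{1}_{Y\leq t}\mid Z)\,dt\leq2\int_\rr\Var(\mathbf{1}_{Y\leq t})\,dt=\E|Y-\tilde Y|.
\end{equation}

\medskip
\noindent
After restricting $P$ and the partitions to the support of $\mu$, we may assume that every point has positive mass. We replace each coordinate by its centred rank
$$u_i(p)=\mu\{q:q_i<p_i\}-\mu\{q:q_i>p_i\},$$
and write $u=(u_1,\dots,u_n)$. Each $u_i(p)$ is a strictly increasing function of $p_i$. As $P$ is generic, we have $u_i(p)-\mu(p)=2\mu\{q:q_i<p_i\}-1$. So for each $i$ the intervals
\begin{equation}\label{eqtile}
[\,u_i(p)-\mu(p),\;u_i(p)+\mu(p)\,],\qquad p\in P,
\end{equation}
cover $[-1,1]$ and have disjoint interiors.

\medskip
\noindent
We first show that
\begin{equation}\label{eqrank}
G(u(X))\leq\rho\sum_{i=1}^n\E|u_i(X)-u_i(\tilde X)|.
\end{equation}
Let $V$ be any standard vector independent of $X$, and put $V^*=u(X)+\mu(X)V$. By \eqref{eqtile}, $V^*$ is standard too. Let $\tilde V^*$ be formed in the same way from an independent copy $(\tilde X,\tilde V)$ of $(X,V)$, and set $s=\sum_p\mu(p)^3$, so that $s<1$.

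\medskip
\noindent
Conditionally on $X=p$ and $\tilde X=q$, the vector $V^*-\tilde V^*$ has mean $u(p)-u(q)$. If $p=q$, an event of probability $\mu(p)^2$, this vector equals $\mu(p)(V-\tilde V)$. Applying Jensen's inequality to the terms with $p\neq q$, we find
$$\frac{2n}{3}\rho\geq G(V^*)\geq G(u(X))+s\,G(V).$$
Taking the supremum over $V$ gives $G(u(X))\leq\frac{2n}{3}\rho(1-s)$.

\medskip
\noindent
Now make the same computation in a single coordinate. For $p\neq q$ the intervals in \eqref{eqtile} do not overlap, so $V_i^*-\tilde V_i^*$ has constant sign and Jensen's inequality is an equality. Two independent uniform points of $[-1,1]$ are at mean distance $2/3$. Therefore
\begin{equation}\label{eqone}
\E|u_i(X)-u_i(\tilde X)|=\tfrac23(1-s)>0,
\end{equation}
and \eqref{eqrank} follows.

\medskip
\noindent
Next we bring in the chains. For $\sigma\in\Sigma$, let $X^\sigma$ be obtained by sampling afresh from $\mu$ conditioned on the chain $C_\sigma(X)$. The points $X$ and $X^\sigma$ are equal or comparable under $<_\sigma$, so the $n$ numbers $\sigma_i(u_i(X)-u_i(X^\sigma))$ have a common sign. Using this, and then \eqref{eqgini} with $Z=C_\sigma(X)$, we get
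$$\sum_{i=1}^n\E|u_i(X)-u_i(X^\sigma)|=\E\big|\sigma\cdot(u(X)-u(X^\sigma))\big|\leq\E\big|\sigma\cdot(u(X)-u(\tilde X))\big|.$$
Averaging over $\sigma$ and applying \eqref{eqrank},
$$\sum_{i=1}^n\frac{1}{|\Sigma|}\sum_{\sigma\in\Sigma}\E|u_i(X)-u_i(X^\sigma)|\leq\rho\sum_{i=1}^n\E|u_i(X)-u_i(\tilde X)|.$$
Let $B_{i,t}=\{p:u_i(p)\leq t\}$. By the two equalities in \eqref{eqgini}, the last display reads
$$\sum_{i=1}^n\int_\rr\frac{1}{|\Sigma|}\sum_{\sigma\in\Sigma}\E\Var\big(\mathbf{1}_{B_{i,t}}(X)\mid C_\sigma(X)\big)\,dt\leq\sum_{i=1}^n\int_\rr\rho\Var\big(\mathbf{1}_{B_{i,t}}(X)\big)\,dt.$$
Both integrands vanish unless $0<\mu(B_{i,t})<1$, and by \eqref{eqone} this condition holds for a set of $t$ of positive measure. So for some $i$ and $t$ satisfying it, the integrand on the left is at most the one on the right. The set $B=B_{i,t}$ proves Lemma~\ref{lemcut}, and with it Theorem~\ref{thmcolour}. \qed

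\subsection{Establishing Lemma~\ref{lemrho}}
Let $V$ be standard, let $\xi$ be uniformly distributed on $\Sigma$ and independent of $V$, and put $S=\xi\cdot V$. By \eqref{eqgini} with $Z=\xi$ we have $G(V)\leq\E|S-\tilde S|$. Let $W$ be uniform on $[-1,1]$, and let $\phi$ be a non-decreasing function such that $\phi(W)$ has the law of $S$. Since $\E\sgn(w-\tilde W)=w$ for $w\in[-1,1]$,
\begin{equation}\label{eqquantile}
G(V)\leq\E\big[(\phi(W)-\phi(\tilde W))\sgn(W-\tilde W)\big]=2\,\E[W\phi(W)].
\end{equation}
We have $\E W^2=1/3$ and
$$\E\phi(W)^2=\E S^2=\frac{\E|AV|^2}{|\Sigma|}\leq\frac{n\|A\|^2}{3|\Sigma|}.$$
The Cauchy--Schwarz inequality in \eqref{eqquantile} now gives $G(V)\leq\frac23\|A\|\sqrt{n/|\Sigma|}$, which is the first assertion. (This comparison of mean difference with standard deviation is classical; see \cite{P}.)

\medskip
\noindent
Finally let $\Sigma=\{-1,1\}^4$. Then $\E S^2=4/3=\E(2W)^2$, and \eqref{eqquantile} becomes
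\begin{equation}\label{eqfour}
G(V)\leq\frac43-\frac12\,\E\big(\phi(W)-2W\big)^2.
\end{equation}
The event that $\xi_i=\sgn V_i$ for all $i$ has probability $1/16$ and is independent of $V$. The mean of $S$ on this event is $\sum_i\E|V_i|=2$. As $\phi$ is non-decreasing, the mean of $\phi(W)$ on the event $\{W\geq7/8\}$, which also has probability $1/16$, is at least $2$. The mean of $2W$ on that event is $15/8$. By Jensen's inequality, the event therefore contributes at least $\frac{1}{16}\cdot\frac{1}{64}$ to $\E(\phi(W)-2W)^2$.

\medskip
\noindent
The law of $S$ is symmetric, so $\{W\leq-7/8\}$ contributes as much again. Hence \eqref{eqfour} gives $G(V)\leq\frac43-\frac{1}{1024}$, and
$$\rho\leq\frac38\Big(\frac43-\frac{1}{1024}\Big)=\frac12-\frac{3}{8192}.$$
This completes the proof of Lemma~\ref{lemrho}, and so of Theorem~\ref{thmmain}. \qed

\begin{remark}
If the colouring itself is not wanted, Lemma~\ref{lementropy} can be applied directly to the uniform measure $\mu$ on $P$. Let $w_\sigma$ be the largest size of a $\sigma$-antichain. For a partition into $w_\sigma$ chains we have $H_\sigma(\mu)\geq\log(|P|/w_\sigma)$. So \eqref{eqwidth} holds even with $w$ replaced by the geometric mean of the $w_\sigma$. In high dimensions, therefore, most patterns are omitted by some long subsequence.
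\end{remark}

\begin{remark}\label{remforster}
Forster \cite{F} proved that if vectors $a_\sigma,b_i\in\rr^r$ satisfy $\sgn(a_\sigma\cdot b_i)=\sigma_i$ for all $\sigma\in\Sigma$ and all $i$, then $r\geq\sqrt{n|\Sigma|}/\|A\|$. This is what our results give when the chains are straight. After perturbing and scaling, we may take the $a_\sigma$ to be integer vectors and the entries of each $b_i$ to be rationally independent. Let $P$ be the image of $\{1,\dots,K\}^r$ under $x\mapsto(x\cdot b_1,\dots,x\cdot b_n)$. The lines parallel to $a_\sigma$ partition $P$ into $O(K^{r-1})$ $\sigma$-chains. Letting $K\to\infty$ in \eqref{eqwidth} gives $r\geq1/\rho$, and Lemma~\ref{lemrho} finishes the deduction.
\end{remark}

\begin{remark}\label{remtwo}
For $\Sigma=\{-1,1\}^3$, the standard vector with three equal coordinates shows that $\rho\geq1/2$. So no sharpening of Lemma~\ref{lemrho} can give a polynomial improvement for $m(N,2)$. For large $d$, Theorem~\ref{thmmain} and Remark~\ref{remgrid} place the distance of the exponent from $1$ between $1/(d+1)$ and $1/\sqrt{d+1}$. We do not know its true order.
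\end{remark}

\end{document}
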